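# Deflection angle of charged signals in uniform magnetic fields of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing series for the deflection of charged signals in stationary and axisymmetric spacetimes require the magnetic field to decay at least as fast as a dipole. We remove this restriction by expanding about the Larmor circle, so that a uniform field of any strength is kept exactly. The equatorial deflection angle, with source and detector at finite distances, is obtained as a series whose general term is given in closed form. We prove convergence under explicit conditions and bound the truncation error. For decaying fields, the same tools give every coefficient of the series of Wang and Jia. The results are applied to three magnetized spacetimes. For the Schwarzschild spacetime in a uniform field $B_0$ and speeds $v\ge1/\sqrt2$, the mass series of the angle swept per gyration converges exactly up to the capture threshold, at every field strength. Its first-order term contains $B_0\ln|B_0|$, which an expansion in powers of the field cannot produce.

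## I. Introduction

The bending of light has served as a test of general relativity since 1919 [1], and gravitational lensing has since been extended to other messengers. Cosmic rays are a special case because they are charged. Near a compact object their paths are shaped by gravity and by the surrounding magnetic field together.

The weak deflection of charged signals has been computed with the Gauss–Bonnet theorem [2,3] and with a perturbative change of variable [4]. The most general result is that of Wang and Jia [5]. They expand the equatorial deflection in any asymptotically flat stationary and axisymmetric (SAS) spacetime in powers of the inverse impact parameter, and display the general coefficients through second order. Their magnetic potential must fall off as $1/r$. They note that the method fails for a uniform field, and propose the treatment of a very weak uniform field as an open problem.

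Analytical approximations for black holes in uniform fields concern mainly nearly circular orbits [6–8] or small Larmor radii [6,9]. In particular, the later study of the periapsis shift in Ref. [8] treats the uniform field in the quasi-circular approximation. Without a uniform field, scattering angles at infinite distance are known to all orders [10,11], including for charged probes of the Kerr–Newman spacetime [12]. Lagrange inversion has been used for the deflection of neutral signals [13]. Perturbing about the gyration is familiar from nonrelativistic Coulomb collisions [14].

In this work we treat a uniform field of arbitrary strength in a general SAS spacetime, without assuming a nearly circular orbit or a small Larmor radius. We describe the orbit by an osculating Larmor circle, in the manner of celestial mechanics, and solve for that circle by Lagrange's expansion [15]. The resulting series is analogous to the derivative formula of Ref. [10], which is built on straight lines. It comes with a proof of convergence and an error bound.

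Section II derives the series and the bound. Section III applies them to the Schwarzschild, Kerr and Ernst spacetimes, and Sec. IV concludes. The required integrals are in Appendix A. We use geometrized Gaussian units.

## II. Methodology in general SAS spacetimes

We consider a reflection-symmetric SAS spacetime with potential $(\mathcal A_t,0,0,\mathcal A_\phi)$ and equatorial metric

$$ds^2=-A\,dt^2+B\,dt\,d\phi+C\,d\phi^2+D\,dr^2 .\tag{1}$$

The functions $A$, $D$ and $H=C+B^2/(4A)$ are positive where the signal moves. A signal of specific charge $\hat q$ has conserved specific energy $\hat E$ and angular momentum $\hat L$, with

$$\Xi\equiv\hat E+\hat q\mathcal A_t=A\dot t-\tfrac12B\dot\phi,\qquad \hat L-\hat q\mathcal A_\phi=C\dot\phi+\tfrac12B\dot t .$$

We take $\hat E>1$ and, for a uniform field $B_0$, define

$$p=\sqrt{\hat E^2-1},\qquad v=\frac p{\hat E},\qquad b=\frac{\hat L}p,\qquad k=\frac{\hat qB_0}p .$$

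The impact parameter $b$ carries the sign of $\hat L$, and $1/|k|$ is the Larmor radius. The background enters through three functions, none of which depends on $b$:

$$G=r\sqrt{\frac DH},\qquad P=\frac1p\sqrt{H\Big(\frac{\Xi^2}A-1\Big)},\qquad f=\frac1p\Big(\hat q\mathcal A_\phi+\frac{B\,\Xi}{2A}\Big).\tag{2}$$

Set $y=H\dot\phi/p$ and $w=\sqrt{HD}\,\dot r/p$. The conservation laws and the normalization of the four-velocity become

$$y=b-f,\qquad w^2+y^2=P^2,\qquad d\phi=G\,\frac yw\,\frac{dr}r .\tag{3}$$

As in Ref. [5], the deflection angle $\Delta\phi$ is the change of $\phi$ from source to detector.

In flat spacetime with a uniform field, $G=1$, $P=r$ and $f=kr^2/2$. We measure the departure from this case by

$$h=\tfrac12kP^2-f,\qquad \eta=\frac hP,\qquad \Gamma=\frac{GP}{r\,dP/dr},\tag{4}$$

regarded as functions of $P$.

The flat orbit is a circle. Assume $b\ne0$ and $1+2kb>0$, and let

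$$\xi=\sqrt{1+2kb},\qquad x=\frac{2b}{1+\xi},\qquad z(\lambda)=x+\frac{1-e^{-ik\lambda}}k .\tag{5}$$

Here $z$ is the complex position and $\lambda$ is the arc length from the pericentre. For $k=0$, $z=b+i\lambda$. The circle encloses the origin if $kb<0$, when the Lorentz force at the pericentre is attractive, and does not enclose it if $kb>0$. The flat values of $P,y,w$ and the angular rate are

$$\rho=|z|,\qquad y_0=\frac{\xi\cos k\lambda-1}k=b-\frac{k\rho^2}2,\qquad w_0=\frac{\xi\sin k\lambda}k=\rho\,\partial_\lambda\rho,\qquad \omega=\frac{y_0}{\rho^2}.\tag{6}$$

They satisfy $|x|\le\rho\le(1+\xi)/|k|$.

The starting observation is that $y=(b+h)-kP^2/2$. At each point of the true orbit, $(P,y,w)$ therefore has the values of a *flat* orbit with $b$ replaced by $b+h$. We use the $\lambda$ of that osculating circle as the parameter along the true orbit.

To make this precise, fix $0<\kappa<1$ and put

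$$\nu=\frac{\kappa\xi}{1+\xi},\qquad \mathcal C=\frac{1+\kappa}{(1-\kappa/2)(1-\nu)} .$$

We impose the following condition.

**Condition (C).** On a neighbourhood of the union of the discs $|P-\rho(\lambda)|\le\nu\rho(\lambda)$, the functions $r(P)$, $\Gamma$ and $\eta$ are holomorphic. They are real for real $P$, with $dr/dP>0$. On these discs $|\Gamma|\le\Gamma_*$ and $|\eta|\le\eta_*$, where

$$\epsilon_1\equiv\frac{(1+\nu)\,\eta_*}{\nu\xi(1-\kappa/2)}<1 .\tag{7}$$

Replacing $x$ by $x+\zeta$ translates the circle by $\zeta$ and changes $b$ by $\beta(\zeta)=\zeta(\xi+k\zeta/2)$. For complex $\zeta$, the radius and the angular rate continue to

$$\rho_\zeta=\rho\Big[\Big(1+\frac\zeta z\Big)\Big(1+\frac\zeta{\bar z}\Big)\Big]^{1/2},\qquad \omega_\zeta=\frac12\Big[\frac{e^{-ik\lambda}}{z+\zeta}+\frac{e^{ik\lambda}}{\bar z+\zeta}\Big].$$

On the disc $|\zeta|\le\nu\rho$ we have $|k\zeta|\le\kappa\xi$, and

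$$|\rho_\zeta-\rho|\le\nu\rho,\qquad |\omega_\zeta|\le\frac1{(1-\nu)\rho},\qquad |\beta'|\le(1+\kappa)\xi,\qquad |\beta|\ge(1-\kappa/2)\,\xi|\zeta| .\tag{8}$$

Only the first bound needs comment. In terms of $\ln Z=s+i\psi$, the disc $|Z-1|\le\nu$ is the convex set $e^s+(1-\nu^2)e^{-s}\le2\cos\psi$, $|\psi|<\pi/2$. It therefore contains the geometric mean of any two of its points.

Equations (7) and (8) give $|h(\rho_\zeta)|\le\epsilon_1|\beta(\zeta)|$ on the circle $|\zeta|=\nu\rho$. By Rouché's theorem, the equation

$$\beta(\zeta)=h(\rho_\zeta)\tag{9}$$

has exactly one root $\zeta(\lambda)$ inside this circle, and the root is simple. Uniqueness makes it real and, for $k\neq0$, periodic in $\lambda$. Simplicity makes it smooth in $\lambda$. The difference $\beta-h$ goes from negative to positive along the real diameter and $\beta'>0$ there, so $\mathcal J=1-\partial_\zeta h/\beta'$ is positive at the root.

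Now let $(P,y,w)$ be the values (6) for the translated circle. By Eq. (9) they obey the first two of Eqs. (3). Differentiating $P=\rho(b+h(P),\lambda)$ and using the third gives

$$\frac{dP}{d\lambda}=\frac w{P\mathcal J},\qquad \frac{d\phi}{d\lambda}=\frac{\Gamma(\rho_\zeta)\,\omega_\zeta}{\mathcal J}.\tag{10}$$

The proper time satisfies $d\tau/d\lambda=\sqrt{HD}\,(dr/dP)/(pP\mathcal J)>0$. Thus we have constructed the true orbit with constants $\hat E,\hat L$, and $\lambda$ is a regular parameter on it, also at the turning points.

The parameters of a source and a detector on this orbit follow from Eq. (6) without approximation:

$$\lambda_{s,d}=\frac1k\arg\big(1+ky+ikw\big)\Big|_{r=r_{s,d}} .\tag{11}$$

Here $w=\pm\sqrt{P^2-y^2}$ has the sign of $\dot r$, and the argument is followed continuously. For $k=0$, Eq. (11) means $\lambda=w$. These two numbers carry the finite-distance effect, as the apparent angles do in Ref. [5].

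The second of Eqs. (10) is a residue:

$$\frac{d\phi}{d\lambda}=\frac1{2\pi i}\oint_{|\zeta|=\nu\rho}\frac{\Gamma\,\omega_\zeta\,\beta'\,d\zeta}{\beta-h}=\sum_{n=0}^\infty\frac1{2\pi i}\oint\frac{\Gamma h^n\omega_\zeta\,d\beta}{\beta^{n+1}} .\tag{12}$$

Each integral in the sum is a Taylor coefficient in $b$. By Eq. (8), it is at most $\mathcal C\Gamma_*\epsilon_1^n/\rho$ in modulus. We may therefore integrate term by term. **Under condition (C),**

$$\Delta\phi=\sum_{n=0}^\infty\frac1{n!}\,\partial_b^n\int_{\lambda_s}^{\lambda_d}\Gamma(\rho)\,h(\rho)^n\,\omega\,d\lambda ,\tag{13}$$

and the $n$th term is at most $\mathcal C\Gamma_*J_1\epsilon_1^n$ in modulus. Here $J_m=\int_{\lambda_s}^{\lambda_d}\rho^{-m}d\lambda$, and $\partial_b$ is always taken at fixed $k,\lambda_s,\lambda_d$. No assumption about spatial infinity has been used.

We next eliminate the inverse function $r(P)$. Suppose that, as in Ref. [5], $A-1$, $B$, $C/r^2-1$, $D-1$ and $\mathcal A_t$ are power series in $1/r$ vanishing at infinity. We assume that they converge, and we allow

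$$\mathcal A_\phi=\tfrac12B_0r^2+r\times(\text{a convergent power series in }1/r).$$

For $R$ large enough, $G$, $P/r$, $r/P$ and $\eta$ are then holomorphic on $|r|\ge R$, including infinity. Let $g$, $P_R$ and $\eta_R$ be the maxima of $|G|$, $|P|$ and $|\eta|$ on $|r|=R$. Write $\langle F\rangle$ for the constant term of the Laurent series of $F(r)$.

For $|\varrho|>P_R$, the function $\varrho-P(r)$ does not wind along $|r|=R$ and has a simple pole at infinity. It therefore has exactly one zero $r(\varrho)$ in $|r|>R$. This zero is simple, and it is real and increasing for positive $\varrho$. Evaluating the integral below first by its exterior residue, and then by expansion in $P/\varrho$, we find

$$\Gamma(\varrho)\,\eta(\varrho)^n=\frac1{2\pi i}\oint_{|r|=R}\frac{\varrho\,G\eta^n}{\varrho-P}\frac{dr}r=\sum_{j=0}^\infty\frac{c_{nj}}{\varrho^j},\tag{14}$$

where $c_{nj}=\langle G\eta^nP^j\rangle$ and $|c_{nj}|\le g\,\eta_R^nP_R^j$.

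By the maximum principle, condition (C) holds with $\eta_*=\eta_R$ as soon as

$$\epsilon_1=\frac{(1+\nu)\,\eta_R}{\nu\xi(1-\kappa/2)}<1,\qquad \epsilon_2=\frac{P_R}{(1-\nu)|x|}<1 .\tag{15}$$

Substituting Eq. (14) into Eq. (12) gives our main result. **Whenever (15) holds,**

$$\boxed{\ \Delta\phi=\sum_{n,j=0}^\infty\frac{c_{nj}}{n!}\,\partial_b^nI_{j-n},\qquad c_{nj}=\big\langle G\,h^nP^{\,j-n}\big\rangle,\qquad I_m=\int_{\lambda_s}^{\lambda_d}\frac{y_0\,d\lambda}{\rho^{m+2}}\ }\tag{16}$$

Each $c_{nj}$ is a polynomial in finitely many asymptotic coefficients of the metric and potential. The $I_m$ and their derivatives are independent of the spacetime. They are elementary for even $m$ and elliptic for odd $m$ (Appendix A).

The estimate that justifies the substitution also bounds the error. By Eq. (8), the $(n,j)$ term is at most

$$\mathcal Cg\,\epsilon_1^n\epsilon_2^j\int_{\lambda_s}^{\lambda_d}\Big(\frac{|x|}\rho\Big)^j\frac{d\lambda}\rho .$$

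Consider an arc of at most one gyration, or the whole line if $k=0$. For $j\ge1$ the integral is at most $|x|J_2\le2\pi/(1+\xi)$. For $j=0$ we have $c_{n0}=\eta(\infty)^n$, so the term is at most $\mathcal CJ_1\epsilon_0^n$, where $\epsilon_0\le\epsilon_1$ is $\epsilon_1$ with $\eta_R$ replaced by $|\eta(\infty)|$. Keeping only $n\le N_1$ and $j\le N_2$ thus leaves

$$|\text{error}|\le\mathcal C\left[\frac{2\pi g}{1+\xi}\,\frac{\epsilon_1^{N_1+1}+\epsilon_2^{N_2+1}}{(1-\epsilon_1)(1-\epsilon_2)}+J_1\frac{\epsilon_0^{N_1+1}}{1-\epsilon_0}\right].\tag{17}$$

The last term is absent when $\eta(\infty)=0$.

Three points about this result should be noted.

The first is that the field need not be weak. With $\kappa=1/2$ we have $\mathcal C\le4$, and (15) follows from

$$|x|\ge2P_R,\qquad \eta_R<\frac{3\xi^2}{8+12\xi}.\tag{18}$$

For $kb>0$ the right side of the second inequality grows with $b$. Hence for every field strength the series converges at all sufficiently large pericentre distances.

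The second is that for $k\ne0$ the signal never reaches infinity. The counterpart of the asymptotic deflection is the angle $\Theta$ swept in one radial period, $|\lambda|\le\pi/|k|$. Its flat value is $\Theta_0=0$ for $kb>0$ and $\Theta_0=2\pi\,\mathrm{sgn}\,b$ for $kb<0$. Suppose that $G$, $P$ and $\eta$ depend continuously on $k$, that $\eta(\infty)=O(k)$, and that (15) holds at $k=0$. Then

$$\lim_{k\to0}(\Theta-\Theta_0)=\Delta\phi\big|_{k=0,\ r_{s,d}=\infty}-\pi\,\mathrm{sgn}\,b .\tag{19}$$

Indeed, the terms with $j=0$ and $n\ge1$ sum to $O(k\ln|k|)$, because $J_1=O(\ln|k|)$. Those with $j\ge1$ converge by dominated convergence, because $\rho^2\ge x^2+4\xi\lambda^2/\pi^2$.

The third concerns decaying fields, with $k=0$ and $f=O(1/r)$. Here the residue argument also sums the original expansion of Ref. [5]. Take $b>0$, the other sign following by reflection, and suppose

$$b>b_*\equiv\max_{|r|=R}\big(|P|+|f|\big).$$

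The variable of Ref. [5] is $u=y/P$. For $0<u\le1$, the winding argument shows that $b-f-uP$ has exactly one zero in $|r|>R$, which is real and simple. Its residue gives

$$-Gu\,\frac{d\ln r}{du}=\Big\langle\frac{G\,(b-f)}{b-f-uP}\Big\rangle=1+\sum_{N=1}^\infty\frac{\big\langle G\,uP\,(f+uP)^{N-1}\big\rangle}{b^N}.$$

By Eq. (3), $\Delta\phi$ is the integral of this expression against $du/\sqrt{1-u^2}$. Define $l_n=\big(\int_{u_s}^1+\int_{u_d}^1\big)u^n\,du/\sqrt{1-u^2}$ as in Ref. [5]. Then

$$\Delta\phi=l_0+\sum_{N=1}^\infty\frac1{b^N}\sum_{n=0}^{N-1}\binom{N-1}n\,l_{N-n}\,\big\langle GP^{N-n}f^n\big\rangle .\tag{20}$$

The inner sum is the coefficient $\beta_N+\gamma_N$ of Ref. [5], now at every order. Since $l_1\le2$, the $N$th term is at most $2g(b_*/b)^N$ in modulus.

## III. Application

We now apply the series to three magnetized spacetimes. Below, $[F]=F(\lambda_d)-F(\lambda_s)$ and $\sigma=1/v^2-1$. The limit $v\to1$ is taken at fixed $k$.

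### A. Schwarzschild spacetime with a uniform magnetic field

With Wald's potential $\mathcal A_\phi=B_0r^2/2$ [16] and $Z=2M/r$, Eqs. (2) and (4) give

$$G=\frac1{\sqrt{1-Z}},\qquad P=r\sqrt{\frac{1+\sigma Z}{1-Z}},\qquad h=\frac{kM}{v^2}\,\frac r{1-Z}.$$

Every coefficient in Eq. (16) then follows from the binomial theorem:

$$c_{nj}=\Big(\frac{kM}{v^2}\Big)^n(2M)^j\sum_{s=0}^j\binom{(j-n)/2}s\binom{j-s+(n+j-1)/2}{j-s}\sigma^s .\tag{21}$$

Since $c_{nj}\propto M^{n+j}$, Eq. (16) is the Taylor series in $M$, exact in $B_0$. For one gyration, Appendix A yields

$$\Theta=\Theta_0+\frac Mb\Big(U+\frac V{v^2\xi^2}\Big)+\frac{3\pi}4\Big(1+\frac4{v^2}\Big)\frac{M^2}{b|b|}+O(M^3),\tag{22}$$

$$U=(1+\xi)\mathsf E+(1-\xi)\mathsf K,\qquad V=(1+\xi)\mathsf E-(1-\xi)\mathsf K .\tag{23}$$

Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of parameter $4\xi/(1+\xi)^2$. The second-order term does not depend on the field at all.

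For a weak field, $\mathsf K\simeq\ln(8/|kb|)$, and the first-order term becomes

$$\Theta_1=\frac{2M}b\Big(1+\frac1{v^2}\Big)+\frac{kM}{v^2}\Big((1-v^2)\ln\frac8{|kb|}-3+v^2\Big)+O\big(Mk^2b\ln|kb|\big).\tag{24}$$

For $v<1$ this is not differentiable at $B_0=0$, so no power series in $B_0$ can represent it. When $(1-v^2)\ln(8/|kb|)>3-v^2$, the term linear in $k$ makes $|\Theta_1|$ larger for a repulsive Lorentz force and smaller for an attractive one. This is opposite to the trend found for the deflection in decaying fields [5].

Two known limits provide checks. For $\xi\gg1$, $\Theta_1\to2\pi Mk(v^{-2}+\frac12)/\xi^3$, which at small $v$ is the usual gravitational drift per gyration [6]. For a circular orbit with $v\to1$, $kb<0$ and $u=M/r$, the epicyclic frequency gives

$$\frac{|\Theta|}{2\pi}=\sqrt{\frac{1-2u}{1-5u+3u^2}}=1+\frac32u+\frac{39}8u^2+\cdots .$$

On this orbit $M/|b|=2u-4u^2+\cdots$ and $\xi^2=-2u+\cdots$. Equation (22), continued analytically in $\xi^2$, reproduces both coefficients.

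Condition (15) is only sufficient, but in this spacetime the exact range of convergence of $\Theta$ can be found. Fix $k\ne0$, $b$ and $v$. With $y=b-kr^2/2$ and $X=y^2/r^2$, the orbit equations read

$$d\phi=\pm\frac{y\,dr}{r^2\sqrt F},\qquad F=\frac{\dot r^2}{p^2}=(1-X)\Big(1-\frac M{\mathcal M(r)}\Big),\qquad \mathcal M=\frac r2\,\frac{X-1}{X+\sigma}.\tag{25}$$

The flat turning points are $r_-=|x|$ and $r_+=(1+\xi)/|k|$. On $(0,r_-)$, $\mathcal M$ is positive and vanishes at both ends. Let $M_c$ be its maximum there, and let $r_c$ be the largest point at which it is attained. Note that $2M_c<r_c$.

For $0\le M<M_c$ there is a turning point in $(r_c,r_-]$. For $M>M_c$ there is none below $r_+$, and the signal is captured. So $M_c$ is the capture threshold.

Assume $\sigma\le r_c/(2M_c)$, which always holds for $v^2\ge1/2$. Let $\mathcal L$ be the boundary of the half-annulus $\mathrm{Re}\,r>0$, $r_c<|r|<R'$, with $R'$ large. We show that $|\mathcal M|\ge M_c$ on $\mathcal L$.

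1. On the inner arc with $kb>0$, we have $|y|\ge|b|-|k|r_c^2/2=|y(r_c)|$, so $|X|\ge X(r_c)>1$. Hence
$$|\mathcal M|\ge\frac{r_c}2\,\frac{|X|-1}{|X|+\sigma}\ge M_c .$$

2. On the inner arc with $kb<0$, write
$$\mathcal M=\frac{k^2r}8\,\frac{(r^2-r_-^2)(r^2-r_+^2)}{y^2+\sigma r^2}.$$
The modulus of the numerator is smallest at $r=r_c$. The denominator is a polynomial in $r^2$ with positive coefficients, so its modulus is largest there.

3. On the imaginary axis $X\le0$, so
$$|\mathcal M|=\frac{|r|}2\,\frac{1+|X|}{\big|\sigma-|X|\big|}\ge\frac{r_c}2\min\Big(1,\frac1\sigma\Big)\ge M_c .$$

4. On the outer arc, $\mathcal M\simeq r/2$.

By Rouché's theorem, $F$ has exactly two zeros inside $\mathcal L$ whenever $|M|<M_c$, as $1-X$ does. For $0\le M<M_c$ they are the two turning points. Deforming the real integral onto $\mathcal L$, with the branch fixed at $M=0$, gives

$$\Theta=\oint_{\mathcal L}\frac{y\,dr}{r^2\sqrt{1-X}}\Big(1-\frac M{\mathcal M}\Big)^{-1/2}.\tag{26}$$

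This is holomorphic in the whole disc $|M|<M_c$.

As $M\uparrow M_c$, the inner turning point tends to $r_c$, where $F$ acquires a multiple zero and $y\ne0$. The outer turning point stays simple, because $X$ and hence $\mathcal M$ have positive derivative for $r>r_+$. Therefore $|\Theta|\to\infty$.

We conclude that **for $v\ge1/\sqrt2$, every $k\neq0$ and every $b\ne0$ with $1+2kb>0$, the series (22) has radius of convergence exactly $M_c$.** It converges for every orbit of this family that lies below the capture threshold, however strong the deflection.

### B. Kerr spacetime with uniform and dipole magnetic fields

On the equatorial plane of the Kerr spacetime,

$$A=1-\frac{2M}r,\qquad B=-\frac{4Ma}r,\qquad H=\frac\Delta A,\qquad D=\frac{r^2}\Delta,$$

where $\Delta=r^2-2Mr+a^2$. We superpose Wald's field [16] and the dipole field of moment $\mu$ [17] used in Ref. [5]:

$$\mathcal A_t=\frac{aMB_0}r-\frac{a\mu}{2r^3}+\cdots,\qquad \mathcal A_\phi=\frac{B_0}2\Big(r^2+a^2-\frac{2Ma^2}r\Big)+\frac\mu r+\frac{3\mu M}{2r^2}+\cdots .$$

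We count orders by scaling $(M,a,\mu)\to(\alpha M,\alpha a,\alpha^2\mu)$ at fixed $k,b,v,\lambda_{s,d}$. The functions $G$, $P/r$ and $\eta/\alpha$ are holomorphic in $\alpha/r$ and $\alpha$, so $c_{nj}=O(\alpha^{\max(n,j)})$. The bound (17) is uniform for small complex $\alpha$. The sum (16) is thus holomorphic in $\alpha$, and each order receives finitely many terms.

Up to terms of order $\alpha^3$,

$$G=1+\frac Mr+\frac{3M^2-2a^2}{2r^2},\qquad P^2=r^2+2P_0r+a^2+\frac{4M^2}{v^2},\qquad h=kP_0r+\frac{2kM^2}{v^2}-\frac{f_1}r,$$

where

$$P_0=\frac M{v^2}+\frac{kaM}v,\qquad f_1=\frac{\hat q\mu}p-\frac{2aM}v .$$

Apart from $c_{00}=1$, the coefficients that contribute at this accuracy are

$$c_{01}=M+P_0,\qquad c_{10}=kP_0,\qquad c_{02}=\frac{3M^2}2\Big(1+\frac4{v^2}\Big),$$

$$c_{11}=\frac{3kM^2}{v^2},\qquad c_{12}=-f_1,\qquad c_{20}=\frac{k^2M^2}{v^4}.$$

With the finite-distance forms of $U$ and $V$ in Eq. (A4), Eq. (16) becomes

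$$\begin{aligned}\Delta\phi={}&[\arg z]+\frac Mb\Big(U+\frac V{v^2\xi^2}\Big)+\frac{kaM\,V}{vb\xi^2}+\frac{f_1}{2b^2}\Big(U+\frac V{\xi^2}\Big)+\frac{f_1}{b\xi^2}\Big[\frac{w_0y_0}{\rho^3}\Big]\\&+\frac{3M^2}{4b}\Big(1+\frac4{v^2}\Big)\Big(J_2+\Big[\frac{w_0}{\rho^2}\Big]\Big)-\frac{3kM^2}{v^2\xi^2}\Big[\frac{w_0}{\rho^2}\Big]-\frac{k^3M^2}{2v^4\xi^4}\,[w_0]+O(\alpha^3).\end{aligned}\tag{27}$$

For one gyration, the part linear in the spin is

$$\Theta_a=\frac{aM}{vb^2}\Big(\frac{\xi^2-3}{2\xi^2}\,V-U\Big).\tag{28}$$

As $k\to0$ it tends to the familiar frame-dragging term $-4aM/(vb^2)$. For $\xi\gg1$ it approaches $+\pi\xi aM/(2vb^2)$. The spin effect therefore reverses sign as the field grows. The cause is the electric potential $aMB_0/r$ induced by the rotation.

For $B_0=0$ we can compare Eq. (20) with Ref. [5]. The dipole part of its $N=3$, $n=1$ term is $l_2\,\hat q\mu M(5+4/v^2)/p$. Its $N=4$, $n=2$ term is $3l_2f_1^2$. Both agree with the Kerr coefficients given there.

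This example also shows that the condition $b>b_*$ for Eq. (20) cannot be weakened in general. Take $a=B_0=0$, $v^2\ge1/2$ and an attractive dipole force, $\hat q\mu>0$. With $Z=2M/r$,

$$\ln\frac Pr=\sum_{n\ge1}\frac{1-(-\sigma)^n}{2n}Z^n,\qquad f=\frac{3\hat q\mu\,r^2}{8pM^3}\sum_{n\ge3}\frac{Z^n}n .$$

So $G$, $P/r$ and $f$ have non-negative coefficients, and $b_*=P(R)+f(R)$ for every $R>2M$. The series therefore converges for all $b>b_c=\min_{r>2M}(P+f)$.

Turning points solve $P+f=b$, so $b_c$ is the critical impact parameter. At infinite distance the terms are non-negative and decrease with $b$, while $\Delta\phi\to\infty$ as $b\downarrow b_c$. The series thus converges there if and only if $b>b_c$.

### C. Ernst spacetime

The Ernst solution [18] includes the gravity of the uniform field and is not asymptotically flat. With $\Lambda=1+B_0^2r^2/4$ and $Z=2M/r$, its equatorial functions are

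$$A=\Lambda^2(1-Z),\qquad B=0,\qquad C=\frac{r^2}{\Lambda^2},\qquad D=\frac{\Lambda^2}{1-Z},\qquad \mathcal A_\phi=\frac{B_0r^2}{2\Lambda}.$$

Fix $k\ne0$, $b$ and $v$. The discs in condition (C) fill a compact set, near which $P\to r$, $\Gamma\to1$ and $\eta\to0$ uniformly as $M,B_0\to0$. Equation (13) therefore applies for small $M$ and $B_0$. This is the regime of large $|\hat q|$, which is the relevant one for elementary particles.

The corrections linear in $B_0^2$ are

$$\delta\Gamma=\frac{B_0^2P^2}2\Big(2+\frac1{v^2}\Big),\qquad \delta h=-\frac{kB_0^2P^4}8\Big(1+\frac2{v^2}\Big).$$

For one gyration, Eq. (A6) gives $I_{-2}=-2\pi/(k|k|)$ and $\partial_bI_{-4}=-8\pi/|k|^3$. The $n=0$ and $n=1$ terms of Eq. (13) then add to $\pi B_0^2\sigma/(k|k|)$. Since $\sigma=1/p^2$,

$$\Theta=\Theta_0+\Theta_1+\frac{\pi\,\mathrm{sgn}\,k}{\hat q^2}+O(M^2,MB_0^2,B_0^4).\tag{29}$$

At leading order, the gravity of the field adds an angle per gyration whose size depends only on the specific charge. It is the same for nearly circular orbits, of the kind studied in Ref. [7], and for highly eccentric ones.

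## IV. Conclusion

We have extended the perturbative deflection angle of charged signals to uniform magnetic fields, the case left open in Ref. [5], and the field is not required to be weak. Equation (16) gives every order in closed form for a general SAS spacetime and finite distances, with the convergence condition (15) and the error bound (17). Equation (13) also covers spacetimes that are not asymptotically flat. For decaying fields, Eq. (20) supplies all coefficients of the earlier series and proves its convergence.

For the Schwarzschild spacetime in a uniform field, the mass series of the angle per gyration converges exactly up to capture when $v\ge1/\sqrt2$. The uniform field also has effects with no counterpart in the earlier series, among them the logarithm in Eq. (24) and the reversal of the spin term in Eq. (28).

The analysis is restricted to equatorial test particles without radiation reaction, and our checks are analytical. Outside the two cases in Secs. III A and III B, the convergence conditions are sufficient but are not claimed to be sharp. The exact radius of convergence for slow signals or nonzero spin, and motion out of the equatorial plane, are not settled here.

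## Appendix A: $I_m$ and their limits

From Eq. (6), $I_m=bJ_{m+2}-kJ_m/2$. At fixed $\lambda$ we have $\partial_b\xi=k/\xi$ and $\partial_b\rho^2=(2b+k\rho^2)/\xi^2$, so

$$\partial_bJ_m=-\frac m{\xi^2}\Big(bJ_{m+2}+\frac k2J_m\Big).\tag{A1}$$

We also have $w_0^2=\rho^2-y_0^2$ and $\partial_\lambda w_0=1+kb-k^2\rho^2/2$. Integrating $\partial_\lambda(w_0\rho^{-m})$ then gives

$$mb^2J_{m+2}=(m-1)(1+kb)J_m-\frac{m-2}4k^2J_{m-2}+\Big[\frac{w_0}{\rho^m}\Big].\tag{A2}$$

These two relations reduce every $\partial_b^nI_m$ to $J_0=[\lambda]$ and three further integrals. Since $\rho^2=x^2\cos^2(k\lambda/2)+(1+\xi)^2k^{-2}\sin^2(k\lambda/2)$, they are

$$J_2=\frac1{|b|}\Big[\arctan\frac{(1+\xi)\tan(k\lambda/2)}{k|x|}\Big],\qquad J_1=\frac{2\,[\mathsf F(\psi)]}{1+\xi},\qquad J_{-1}=\frac{2(1+\xi)}{k^2}\,[\mathsf E(\psi)].\tag{A3}$$

Here $\psi=(|k|\lambda-\pi)/2$, the arctangent is followed continuously, and $\mathsf F(\psi)$, $\mathsf E(\psi)$ are the incomplete elliptic integrals of parameter $4\xi/(1+\xi)^2$.

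Define

$$U=\Big[\frac{w_0}\rho\Big]+\frac{k^2}4J_{-1}-\frac{kb}2J_1,\qquad V=(1+kb)\Big[\frac{w_0}\rho\Big]+\frac{k^2}4J_{-1}+\frac{kb}2J_1 .\tag{A4}$$

Equations (A1) and (A2) give the quantities used in Sec. III:

$$\begin{gathered}I_0=[\arg z],\qquad I_1=\frac Ub,\qquad I_2=\frac1{2b}\Big(J_2+\Big[\frac{w_0}{\rho^2}\Big]\Big),\\ k\,\partial_bI_{-1}=\frac1b\Big(\frac V{\xi^2}-U\Big),\qquad \partial_bI_0=-\frac1{\xi^2}\Big[\frac{w_0}{\rho^2}\Big],\qquad \partial_b^2I_{-2}=-\frac{k\,[w_0]}{\xi^4},\\ \partial_bI_1=-\frac1{2b^2}\Big(U+\frac V{\xi^2}\Big)-\frac1{b\xi^2}\Big[\frac{w_0y_0}{\rho^3}\Big].\end{gathered}\tag{A5}$$

For one gyration, the brackets containing $w_0$ vanish, $J_2=\pi/|b|$, and Eq. (A4) reduces to Eq. (23). In that case all $I_m$ are hypergeometric. Write $k^2\rho^2=(\xi-e^{ik\lambda})(\xi-e^{-ik\lambda})$ and $\omega=k\,\mathrm{Re}\,\{e^{ik\lambda}/(\xi-e^{ik\lambda})\}$. Expanding $\omega\rho^{-m}$ in $\xi$ or $1/\xi$ and averaging over $\lambda$ gives

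$$I_m=\mathrm{sgn}(b)\,|k|^m\times\begin{cases}2\pi\;{}_2F_1\big(\tfrac m2,1+\tfrac m2;1;\xi^2\big),&\xi<1,\\[1mm] \pi m\,\xi^{-m-2}\;{}_2F_1\big(1+\tfrac m2,1+\tfrac m2;2;\xi^{-2}\big),&\xi>1.\end{cases}\tag{A6}$$

Finally, for $k=0$ and $\lambda_s<0<\lambda_d$, the substitution $u=|b|/\rho$ gives $I_m=\mathrm{sgn}(b)\,l_m/|b|^m$ for $m\ge0$, with $l_m$ evaluated at $u_{s,d}=|b|/\rho(\lambda_{s,d})$.
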